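\documentclass[reqno]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bL}{\boldsymbol\Lambda}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ld}{ld}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}

\title[Real powers of Drinfeld modules]{Exponential closedness and quasiminimality for real powers of Drinfeld modules}
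\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analog of Zilber's exponential-algebraic closedness conjecture for real powers of Drinfeld modules, in every rank and characteristic. Let $L$ be a linear space defined over $F_\infty$ and lying in no rational hyperplane, and let $W$ be a variety of complementary dimension. If one translate of $\exp(L)$ has a branch meeting $W$ in an isolated point, then every translate meets $W$ in a Zariski dense set.

Combining this with the Ax--Schanuel theorem for the Carlitz exponential, we show that the field $\Ci$ with all real Carlitz powers is quasiminimal: every definable subset is countable or cocountable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\medskip
\noindent\textbf{Existential closedness.}\quad
An Ax--Schanuel theorem explains why the graph of a uniformisation sometimes meets an algebraic variety in too large a set. The converse problem asks whether the intersections predicted by a dimension count exist at all. For the complex exponential this is Zilber's exponential-algebraic closedness conjecture \cite{zil05}. Bays and Kirby \cite{bk} showed that it implies Zilber's quasiminimality conjecture, according to which a subset of $\mathbb C$ definable from $+$, $\times$ and $\exp$ is countable or cocountable. The case of \emph{raising to powers} asks whether $\exp(L)$ meets a variety $W$, where $L$ is a linear space. It was introduced by Zilber \cite{zil02,zil03} and settled by Gallinaro \cite{gal}, and Gallinaro and Kirby \cite{gk} deduced that $\mathbb C$ with its power functions is quasiminimal.

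\medskip
\noindent\textbf{Archimedean methods, and positive characteristic.}\quad
For Drinfeld modules the Ax--Schanuel side is now available. It is due to Binyamini, Novikov and Saettone \cite{bns} for the $j$-function, and to Kowalski \cite{kow} for the Carlitz exponential. This paper turns to the converse. Over $\mathbb C$ one locates solutions with amoebas and tropical varieties. These tools depend on the homomorphism $w\mapsto\log|w|$, which collapses the closure of the torsion and leaves a finite dimensional real vector space. For a Drinfeld module the closure of the torsion is a Cantor set, and the quotient by it has infinite dimension over the local field. We use instead the partial degrees of a resultant.

\medskip
\noindent\textbf{Real powers.}\quad
Put $A=\F_q[T]$, $F=\F_q(T)$ and $F_\infty=\F_q(\!(1/T)\!)$, and let $\Ci$ be the completed algebraic closure of $F_\infty$. A lattice $\Lambda\subset\Ci$ has an exponential $e=e_\Lambda$ and a Drinfeld module $\varphi$, related by $e(az)=\varphi_a(e(z))$ for $a\in A$. The polynomial $\varphi_a$ plays the part of $w\mapsto w^a$. For $b\in F_\infty$, the correspondence
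\[
\{(e(z),e(bz)):z\in\Ci\}
\]
is then a multivalued power with real exponent.

We allow several modules at once. Fix an $F_\infty$-subspace $V\subset\Ci$ of finite dimension $r\ge1$, and let $E=\{b\in\Ci:bV\subset V\}$, a finite extension of $F_\infty$. Let $\Lambda_1,\ldots,\Lambda_n$ be lattices, each spanning $V$ over $F_\infty$. Their Drinfeld modules need not be isogenous. Write
\[
\bL=\Lambda_1\times\cdots\times\Lambda_n,
\qquad
\be=e_{\Lambda_1}\times\cdots\times e_{\Lambda_n}\colon\Ci^n\rightarrow\A^n(\Ci).
\]
A linear subspace $L\subset\Ci^n$ is \emph{real} if it is defined over $E$. A real $L$ is \emph{free} if $L+\bL$ is dense in $L+V^n$. When the $\Lambda_i$ are equal and $L$ is defined over $F_\infty$, this holds as soon as $L$ lies in no hyperplane defined over $F$ (Lemma~\ref{l:kronecker}). For a variety $W\subset\A^n$, we call $(L,W)$ \emph{non-degenerate} if, for some $w\in W$, the origin is isolated in $\{z\in L:w+\be(z)\in W\}$.

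\medskip
\noindent\textbf{Main results.}\quad
The first theorem passes from this local condition to global solutions.

\begin{thmA}
Let $L\subset\Ci^n$ be real and free, and let $W\subset\A^n$ be an irreducible variety with $\dim L+\dim W=n$. If $(L,W)$ is non-degenerate, then
\[
W\cap\bigl(c+\be(L)\bigr)
\]
is Zariski dense in $W$ for every $c\in\Ci^n$.
\end{thmA}

There is no hypothesis on $q$, on separability, on the field of definition of $W$, or on the shape of $W$ at infinity. Corollary~\ref{c:asymptote} replaces $L$ by a nonlinear variety with a real asymptote.

For the second theorem we take a single lattice $\Lambda$ and assume the Ax--Schanuel inequality in the following form.
\begin{itemize}
\item[(AS)] If $z_1,\ldots,z_n\in u\,\Ci[\![u]\!]$ are linearly independent over $F$, where $n\ge1$, then the field $\Ci(z_1,\ldots,z_n,e(z_1),\ldots,e(z_n))$ has transcendence degree at least $n+1$ over $\Ci$.
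\end{itemize}
For the Carlitz module this is a case of \cite[Theorem~6.3]{kow}. See \cite[\S6.2.2]{kow} for Todorov's results in higher rank.

\begin{thmB}
Let $\Lambda$ satisfy \textup{(AS)}; for instance, let it be the Carlitz lattice. Expand the field $\Ci$ by a predicate for $e(L)\subset\Ci^n$, for every $n$ and every linear subspace $L\subset\Ci^n$ defined over $F_\infty$. Then every subset of $\Ci$ definable with parameters in this structure is countable or cocountable.
\end{thmB}

\begin{rmk}
These theorems fall short of Zilber's conjectures for the full Drinfeld exponential, which we do not prove. They also leave out non-real exponents, which are allowed over $\mathbb C$ in \cite{gal,gk}. Reality enters through the degree bound in Lemma~\ref{l:amplify}. Theorem~A does not use (AS).
\end{rmk}

\medskip
\noindent\textbf{Strategy of the proof.}\quad
Write $L=\ker b$, where $b$ has rank $k=\dim W$. We approximate the multivalued map $w\mapsto e(T^Nb\log w)$ by an additive polynomial map $f_N$ of degree $O(Q)$, with $Q=q^{rN}$. Near a non-degenerate point $w_0$, each value close to $f_N(w_0)$ is taken $\gg Q^k$ times on $W$. We need a value close to $f_N(c)$, and the two targets are at logarithmic distance $O(Q)$.

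The main point is that few solutions escape while the target moves. Proposition~\ref{p:moving} counts the solutions of size at most about $q^t$, and shows that the count changes by $O(Q^{k-1}/t)$ per unit of logarithmic distance. The total loss is $O(Q^k/t)$. So for a large fixed $t$ some solutions survive, for all large $N$. Local compactness of $V$ then gives a point of $W$ on $c+\be(L+V^n)$, and freeness moves it onto $c+\be(L)$.

\medskip
\noindent\textbf{From closedness to quasiminimality.}\quad
Theorem~B is proved by a back-and-forth argument, in which Theorem~A supplies the required points. We need three further facts: non-degeneracy follows from an algebraic condition (Corollary~\ref{c:rotund}), unwanted linear relations occur only on a proper closed subset (Lemma~\ref{l:weak}), and division points are eventually conjugate (Lemma~\ref{l:kummer}).

\medskip
\noindent\textbf{Characteristic-$p$ phenomena.}\quad
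An intersection can be isolated and still nowhere transverse, so we never use tangent spaces. Instead we work with the dimensions of intersections along a Hasse--Schmidt foliation. Also, a closed subgroup of a Tate module need not be a submodule. For this reason even the geometric Kummer theory that we need calls on an arithmetic open image theorem.

\medskip
\noindent\textbf{Earlier works.}\quad
The closest results are those of Gallinaro \cite{gal} and Gallinaro--Kirby \cite{gk}. We know of no earlier version of either theorem for Drinfeld modules. From \cite{bns} we take the Zariski closedness of atypical loci for Hasse--Schmidt foliations. Approximating a real homomorphism by algebraic ones, and bounding their degree from below by counting lattice points, is an idea from Habegger's work on bounded height \cite{hab}. Proposition~\ref{p:moving} is an algebraic counterpart of the Chern--Levine--Nirenberg estimate in pluripotential theory. The predimension and the back-and-forth argument follow Zilber \cite{zil03} and Bays--Kirby \cite{bk}. Lemma~\ref{l:weak} is a form of Zilber's weak theorem on intersections with tori \cite{zil02}, and Lemma~\ref{l:kummer} follows the method of Ribet, which Pink \cite{pink} developed for Drinfeld modules.

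\medskip
\noindent\textbf{Future directions.}\quad
For non-real $L$, the analogous polynomial approximations have degrees that grow with the size of the region considered, and our error term can exceed the main term. Controlling it is the next step towards the full Drinfeld exponential.

\medskip
\noindent\textbf{Organization of the paper.}\quad
Section~2 contains the analytic preliminaries. Theorem~A is proved in Section~3 and Theorem~B in Section~4.

\subsubsection*{Conventions}
Varieties are irreducible and closed in their ambient affine space, and are identified with their $\Ci$-points. We normalise $|T|=q$, take logarithms of real numbers to base $q$, and give $\Ci^n$ the maximum norm. Polydiscs are closed, with radii in $|\Ci^\times|$. We write $B_R$ for the polydisc of radius $R$ about $0$, in any dimension. A function of one variable acts on tuples coordinatewise.

\section{Drinfeld exponentials}

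\subsection{Lattices}

A lattice of rank $r$ is the $A$-span of $r$ elements of $\Ci$ that are linearly independent over $F_\infty$. Its exponential is $e_\Lambda(z)=z\prod_{0\ne\lambda\in\Lambda}(1-z/\lambda)$. We use the following standard consequences of this product; see \cite[Chapter~4]{goss}.
\begin{enumerate}
\item[(E1)] The function $e_\Lambda$ is entire, additive and surjective, with kernel $\Lambda$. Every bounded set lies in the image of a bounded set. On $|z|<\min_{\lambda\ne0}|\lambda|$ it is an isometric automorphism, whose inverse we denote by $\ell_\Lambda$.
\item[(E2)] If $\Lambda'\subset\Lambda''$ has finite index $m$, then $e_{\Lambda''}=P\circ e_{\Lambda'}$ for an additive polynomial $P$ of degree $m$.
\item[(E3)] For $R\ge1$ one has $\#(\Lambda\cap B_R)\asymp R^r$, and $\log|e_\Lambda|\le O(R^r)$ on $B_R$.
\end{enumerate}

\begin{lem}\label{l:continuity}
Suppose that bases of the lattices $\Lambda_N$ converge to a basis of $\Lambda$. Then $e_{\Lambda_N}\to e_\Lambda$ uniformly on bounded sets. For large $N$, the lattices $\Lambda_N$ and $\Lambda$ have the same shortest length.
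\end{lem}

\begin{proof}
Let $\lambda\mapsto\lambda_N$ be the $A$-linear map matching the bases. All norms on $F_\infty\Lambda$ are equivalent, so $|\lambda_N-\lambda|\le\varepsilon_N|\lambda|$ with $\varepsilon_N\to0$. Once $\varepsilon_N<1$ we have $|\lambda_N|=|\lambda|$. Comparing the products factor by factor then gives $|e_{\Lambda_N}-e_\Lambda|\le\varepsilon_N\sup_{B_R}|e_\Lambda|$ on $B_R$.
\end{proof}

A linear subspace is \emph{rational} if it is defined over $F$.

\begin{lem}\label{l:kronecker}
Suppose that $\Lambda_1=\cdots=\Lambda_n$. If $L$ is defined over $F_\infty$ and lies in no rational hyperplane, then $L$ is free.
\end{lem}

\begin{proof}
Write $L=\ker b$ with $b\in\Mat_{k\times n}(F_\infty)$ of rank $k$. After choosing a basis of the lattice, it suffices to show that $bA^n$ is dense in $F_\infty^k$. The characters of $F_\infty^k$ are $x\mapsto\psi(yx)$, where $y$ is a row vector and $\psi$ is the residue character, for which $A$ is its own annihilator. If a non-trivial character kills $bA^n$, then $yb\in A^n\smallsetminus\{0\}$. This vector defines a rational hyperplane containing $L$.
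\end{proof}

\subsection{Local intersections}

For a variety $W\subset\A^n$, a point $w\in W$ and a linear subspace $L\subset\Ci^n$, put
\[
\mu_W(w,L):=\dim_0\{z\in L:w+\be(z)\in W\}.
\]
Thus $(L,W)$ is non-degenerate if and only if $\mu_W(w,L)=0$ for some $w$.

\begin{lem}\label{l:closed}
For all $j$ and $m$, the set $\{(w,L):\mu_W(w,L)\ge m\}$ is Zariski closed in $W\times\mathrm{Gr}(j,n)$.
\end{lem}

\begin{proof}
By \cite[Proposition~3.2]{bns}, the points of a subvariety at which the formal leaf of a Hasse--Schmidt foliation meets it in dimension at least $m$ form a Zariski closed set. Let $S$ be the space of $n\times j$ matrices $\nu$ of rank $j$. The substitution $(w,\nu)\mapsto(w+\be(\nu\mathbf t),\nu)$ has regular coefficients on $\A^n\times S$, and it is iterative because $\be$ is additive. So it defines such a foliation. Apply the proposition to $W\times S$. The resulting closed set is $\GL_j$-invariant, and hence descends to the Grassmannian.
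\end{proof}

\begin{lem}\label{l:rouche}
Let $U$ be a smooth rigid space of pure dimension $k$, let $h\colon U\rightarrow\A^k$ be analytic, and let $x$ be an isolated zero of $h$. There are an affinoid neighbourhood $U'$ of $x$ and a radius $\rho$ such that $h'(U')=B_\rho$ for every analytic $h'$ on $U'$ with $\sup_{U'}|h'-h|<\rho$.
\end{lem}

\begin{proof}
A separated morphism that is quasi-finite at a point is finite between suitable affinoid neighbourhoods \cite[Theorem~A.1.3]{conrad}. So we may choose $U'$ and $\rho$ with $h\colon U'\rightarrow B_\rho$ finite. A morphism of affinoids is finite if and only if its reduction is finite \cite[6.3.5, Theorem~1]{bgr}. The map $h'\colon U'\rightarrow B_\rho$ has the same reduction as $h$, so it is finite. Its image is a closed analytic subset of dimension $k$, and is therefore $B_\rho$.
\end{proof}

\section{Exponential closedness}

\subsection{Moving the target}

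A property holds for \emph{general} $y$ in a polydisc $D$ if, after identifying $D$ with $B_1$, it holds whenever the reduction of $y$ avoids some hypersurface. Such points exist because the residue field is infinite. A polynomial $g$ satisfies $|g(y)|=\|g\|_D:=\sup_D|g|$ for general $y\in D$.

For $t>0$ and $x\in\Ci^m$, define the cutoff
\[
\chi_t(x):=\frac{\max(2t,\log|x|)-\max(t,\log|x|)}{t}\in[0,1].
\]
It equals $1$ for $|x|\le q^t$ and $0$ for $|x|\ge q^{2t}$.

\begin{prop}\label{p:moving}
Let $X\subset\A^m$ be a variety of dimension $k\ge1$, and let $f\colon X\rightarrow\A^k$ be dominant and given by polynomials of degree at most $Q$. For each polydisc $D\subset\A^k$, the sum
\[
n_t(D):=\sum_{x\in f^{-1}(y)}\chi_t(x),
\]
taken with multiplicities, has the same value for general $y\in D$. If $D\subset D'$ have radii $(\rho_i)$ and $(\rho_i')$, then
\[
|n_t(D')-n_t(D)|\le\frac{Q^{k-1}\deg X}{t}\sum_{i=1}^k\log\frac{\rho_i'}{\rho_i}.
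\]
\end{prop}

\begin{proof}
Identify $y_i$ with $f_i$, so that $\Ci(X)$ is a finite extension of $\Ci(y)$. Let $u=(u_0,\ldots,u_m)$ be indeterminates and put $\xi=u_0+u_1x_1+\cdots+u_mx_m$. Write the norm of $\xi$ from $\Ci(X)(u)$ to $\Ci(y,u)$ as
\[
\frac{G(y,u)}{g(y)},
\qquad
G=\sum_\nu G_\nu(y)u^\nu,
\]
where the polynomials $G_\nu$ have no common factor. The norm is monic in $u_0$, so $g$ is one of the $G_\nu$.

We claim that
\begin{equation}\label{e:degree}
\deg_{y_i}G\le Q^{k-1}\deg X\qquad(1\le i\le k).
\end{equation}
Put $K=\Ci(u,(y_j)_{j\ne i})$. Then $\Ci(X)(u)$ is a function field in one variable over $K$, and $\xi$ is transcendental over $K$. The zero divisor of $\xi$ has degree $s:=[\Ci(X)(u):K(\xi)]$. The divisor of a norm is the push-forward of the divisor, and $G$ and $g$ are coprime in $K[y_i]$. Hence $\deg_{y_i}G\le s$. To bound $s$, choose a basis $\omega_1,\ldots,\omega_s$ over $K(\xi)$ consisting of polynomial functions on $X$. The functions
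\[
\omega_l\,\xi^{a}\prod_{j\ne i}f_j^{a_j},
\qquad
a+Q\sum_{j\ne i}a_j\le N,
\]
are linearly independent over $\Ci(u)$ and have degree at most $N+O(1)$. Their number is asymptotic to $sN^k/(k!\,Q^{k-1})$, while the Hilbert function of $X$ is asymptotic to $N^k\deg X/k!$. This proves \eqref{e:degree}.

Over a dense open subset of $\A^k$ the map $f$ is finite and flat, and there
\[
G(y,u)=g(y)\prod_{x\in f^{-1}(y)}(u_0+u_1x_1+\cdots+u_mx_m).
\]
Take the Gauss norm in $u$ with $|u_0|=q^t$ and $|u_j|=1$ for $j\ge1$. It is multiplicative, so for general $y\in D$,
\[
H_t(D):=\max_\nu\bigl(\log\|G_\nu\|_D+t\nu_0\bigr)
=\log\|g\|_D+\sum_{x\in f^{-1}(y)}\max(t,\log|x|).
\]
Therefore $t\,n_t(D)=H_{2t}(D)-H_t(D)$, which does not depend on $y$. Expanding the $G_\nu$ about a point of $D$ gives
\[
0\le H_t(D')-H_t(D)\le\sum_i\deg_{y_i}G\cdot\log(\rho_i'/\rho_i),
\]
and the same holds for $H_{2t}$. Subtract and apply \eqref{e:degree}.
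\end{proof}

\subsection{Polynomial approximation of real powers}

Let $L$ be real of codimension $k\ge1$, and write $L=\ker b$ with $b=(b_{ji})\in\Mat_{k\times n}(E)$. Then $bV^n=V^k$, and $L$ is free if and only if $b\bL$ is dense in $V^k$. Put $\Lambda=\Lambda_1$ and $e=e_\Lambda$.

\begin{lem}\label{l:amplify}
For large $N$ there are additive polynomial maps $f_N\colon\A^n\rightarrow\A^k$, of degree $O(q^{rN})$, with the following property. For each $R$ and all $N\ge N_0(R)$,
\begin{equation}\label{e:amplify}
f_N(\be(z))=e\bigl(T^N(bz+\varepsilon_N(z))\bigr)\qquad(z\in B_R),
\end{equation}
where $\varepsilon_N$ is analytic on $B_R$ and tends to $0$ uniformly.
\end{lem}

\begin{proof}
Fix $(j,i)$ with $b_{ji}\ne0$. The lattice $\Lambda''=T^{-N}b_{ji}^{-1}\Lambda$ spans $V$, and every point of $V$ lies within $O(q^{-N})$ of it. Approximate a basis of $\Lambda_i$ by elements of $\Lambda''$. For large $N$ these span a lattice $\Lambda'\subset\Lambda''$ with the same covolume in $V$ as $\Lambda_i$. Hence $[\Lambda'':\Lambda']=O(q^{rN})$. The function $e(T^Nb_{ji}z)$ is a constant multiple of $e_{\Lambda''}(z)$. By (E2), there is an additive polynomial $P_{ji}$ of degree $O(q^{rN})$ with
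\[
P_{ji}(e_{\Lambda'}(z))=e(T^Nb_{ji}z).
\]
By Lemma~\ref{l:continuity}, the function $\eta_{ji}=\ell_{\Lambda'}\circ(e_{\Lambda_i}-e_{\Lambda'})$ is defined on $B_R$ for large $N$ and tends to $0$ uniformly. It satisfies $e_{\Lambda_i}(z)=e_{\Lambda'}(z+\eta_{ji}(z))$. When $b_{ji}=0$, put $P_{ji}=\eta_{ji}=0$. Now take $\sum_iP_{ji}(w_i)$ as the $j$-th coordinate of $f_N$, and $\sum_ib_{ji}\eta_{ji}(z_i)$ as that of $\varepsilon_N$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}
Put $k=\dim W$. If $k=0$, then $L=\Ci^n$ and the claim is the surjectivity of $\be$. So let $k\ge1$. It suffices to find a point of $c+\be(L)$ in each non-empty open set $W^\circ=\{w\in W:P(w)\ne0\}$. By Lemma~\ref{l:closed}, we may shrink $W^\circ$ so that it is smooth and $\mu_W(w,L)=0$ at all its points. We identify it with the closed variety
\[
X=\{(w,1/P(w)):w\in W^\circ\}\subset\A^{n+1}.
\]
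Write $Q=q^{rN}$. The positive constants $c_1,c_2,c_3$ below depend on neither $N$ nor $t$. Let $\boldsymbol\ell$ be the local inverse of $\be$ at $0$, and fix $R_1$ with $e(B_{R_1})\supset B_1$.

\smallskip
\emph{Step 1: many solutions for one target.}
Fix $w_0\in W^\circ$. The map $h(w)=b\,\boldsymbol\ell(w-w_0)$ is defined near $w_0$ on $W^\circ$ and has an isolated zero there. Take $U'$ and $\rho$ from Lemma~\ref{l:rouche}. For large $N$, the map
\[
h_N(w)=h(w)+\varepsilon_N(\boldsymbol\ell(w-w_0))
\]
sends $U'$ onto $B_\rho$. By \eqref{e:amplify},
\[
f_N(w)-f_N(w_0)=e(T^Nh_N(w))\qquad(w\in U').
\]
For $y\in B_1$, the set $e^{-1}(y)$ is a coset of $\Lambda^k$ that meets $B_{R_1}$. By (E3) it has at least $c_1Q^k$ points in $T^NB_\rho$. Hence every point of $D_0:=f_N(w_0)+B_1$ has at least $c_1Q^k$ preimages in $U'$. In particular $f_N$ is dominant on $X$. The affinoid $U'$ is bounded in $\A^{n+1}$, so there is $t_0$ such that
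\[
n_t(D_0)\ge c_1Q^k\qquad\text{for all }t\ge t_0\text{ and all large }N.
\]

\emph{Step 2: bounded solutions for the required target.}
Put $D_1:=f_N(c)+B_1$. Applying \eqref{e:amplify} and (E3) to a preimage of $w_0-c$ gives $\log|f_N(w_0)-f_N(c)|\le c_2Q$. So $D_0$ and $D_1$ lie in a common polydisc of radius at most $q^{c_2Q}$. Two applications of Proposition~\ref{p:moving} give
\[
n_t(D_1)\ge c_1Q^k-\frac{c_3Q^k}{t}.
\]
Fix an integer $t>\max(t_0,c_3/c_1)$. For every large $N$ we obtain $w_N\in W$ with
\begin{equation}\label{e:bounded}
|w_N|\le q^{2t},\qquad|P(w_N)|\ge q^{-2t},\qquad|f_N(w_N-c)|\le1.
\end{equation}

\emph{Step 3: passage to the limit.}
By (E1), $w_N=c+\be(z_N)$ with $z_N$ in a fixed polydisc $B_R$. By \eqref{e:amplify} and \eqref{e:bounded},
\[
T^N\bigl(bz_N+\varepsilon_N(z_N)\bigr)\in\Lambda^k+B_{R_1}.
\]
Thus the distance from $bz_N$ to $V^k$ tends to $0$. These points are bounded and $V^k$ is locally compact, so a subsequence converges to some $v\in V^k$. All the $z_N$ lie in the affinoid
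\[
Y=\{z\in B_R:c+\be(z)\in W,\ |P(c+\be(z))|\ge q^{-2t}\}.
\]
If $bz-v$ had no zero on $Y$, its coordinates would generate the unit ideal. Then $|bz-v|$ would be bounded away from $0$ on $Y$, which it is not. So there is $z_\infty\in Y$ with $bz_\infty=v$. Put $w_\infty=c+\be(z_\infty)\in W^\circ$.

\smallskip
\emph{Step 4: an exact solution.}
By Lemma~\ref{l:rouche} at $w_\infty$, the values of $b\,\boldsymbol\ell(w-w_\infty)$, for $w\in W^\circ$ near $w_\infty$, cover a neighbourhood of $0$. As $L$ is free, this neighbourhood contains $b\lambda-v$ for some $\lambda\in\bL$. Let $w$ be a corresponding point, and put
\[
z=z_\infty+\boldsymbol\ell(w-w_\infty)-\lambda.
\]
Then $bz=0$, so $z\in L$. Moreover $c+\be(z)=w\in W^\circ$.
\end{proof}

The solutions just found are isolated, so they persist when $L$ is slightly bent.

\begin{cor}\label{c:asymptote}
Let $Z,W\subset\A^n$ be varieties with $\dim Z+\dim W=n$. Suppose that the projective closure $\overline Z$ is smooth, and transverse to the hyperplane at infinity $H$, at a point $[x]\in H$ with $x\in E^n$. Let $L$ be the tangent space at $x$ of the cone over $\overline Z\cap H$. If $L$ is real and free and $(L,W)$ is non-degenerate, then $\be(Z)\cap W$ is Zariski dense in $W$.
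\end{cor}

\begin{proof}
Choose linear coordinates $(z_1,z',z'')$ with $x=(1,0,0)$ and $L=\{z''=0\}$. Near $[x]$, the implicit function theorem presents $Z$ as a graph $z''=z_1g(1/z_1,z'/z_1)$. Here $g(0)=0$, and the linear part of $g$ involves only its first argument. Hence there is a vector $a$ such that, for $\zeta$ in a bounded subset of $L$ and $|s|$ large,
\[
sx+\zeta+a+\eta_s(\zeta)\in Z,
\]
where $\eta_s$ is analytic and tends to $0$ uniformly as $|s|\to\infty$.

Take $s_N\in V$ with $|s_N|\to\infty$. Then $s_Nx\in V^n$, and $V^n/\bL$ is compact, so we may assume that $\be(s_Nx)$ tends to a point $c_0$. Let $W^\circ$ be as in the proof above. By Theorem~A, the map $(\zeta,w)\mapsto c_0+\be(a+\zeta)-w$ has a zero on $L\times W^\circ$. This zero is isolated, since $\mu_W(w,L)=0$ on $W^\circ$. By Lemma~\ref{l:rouche}, the map $\be(s_Nx+\zeta+a+\eta_{s_N}(\zeta))-w$ also has a zero on $L\times W^\circ$ for large $N$.
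\end{proof}

\section{Quasiminimality}

From now on all the lattices equal one lattice $\Lambda$ satisfying (AS), with exponential $e$ and Drinfeld module $\varphi$. Then $\operatorname{End}(\varphi)=A$, since for any other endomorphism $a$ the pair $(u,au)$ would violate (AS).

The group $\GL_n(A)$ acts linearly on $\Ci^n$ and through $\varphi$ on $\A^n$, and $e$ intertwines the two actions. It moves any rational subspace $M$ to a coordinate subspace. So $e(M)$ is an algebraic subgroup of dimension $\dim M$, and $\mu_W(w,M)=\dim_w\bigl(W\cap(w+e(M))\bigr)$. Let $\pi_M$ be a matrix over $A$ with kernel $M$ whose rows are part of a basis of $A^n$. We write $\mu_W(M)$ for the least value of $\mu_W(w,M)$. It is the generic fiber dimension of $W\rightarrow\A^n/e(M)$.

\subsection{Consequences of Ax--Schanuel}

\begin{lem}\label{l:geometric}
Let $L$ be any linear subspace, and suppose that $m:=\mu_W(w,L)\ge1$. Then there is a rational subspace $M$ with
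\[
\dim(L\cap M)+\mu_W(w,M)\ge\dim M+m.
\]
\end{lem}

\begin{proof}
Choose an integral affinoid $\mathcal Z\subset\{z\in L:w+e(z)\in W\}$ of dimension $m$ containing $0$. Let $M$ be the smallest rational subspace containing it. We may assume that $M=\Ci^s\times0$. The Zariski closure $Y$ of $\{(z,e(z)):z\in\mathcal Z\}$ is irreducible and contains the origin, so
\[
\dim Y\le\dim(L\cap M)+\mu_W(w,M).
\]
Take a smooth point $z^0$ of $\mathcal Z$ at which, after a permutation, $z_1,\ldots,z_m$ are local coordinates. They define a dominant map $Y\rightarrow\A^m$. After moving $z^0$ slightly, $(z^0,e(z^0))$ lies in the dense open subset of $Y$ on which the fibers have dimension $\dim Y-m$.

For $0\ne a\in F^s$, the function $a\cdot(z-z^0)$ has non-zero germ at $z^0$. Otherwise $a\cdot z$ would be constant on $\mathcal Z$, hence zero, against the minimality of $M$. There are countably many such germs and $\Ci$ is uncountable. So there is $v\in\Ci^m$ such that none of them vanishes on the curve $z(u)\in\mathcal Z$ given by $z_i=z_i^0+v_iu$ for $i\le m$. By (AS) applied to $z(u)-z^0$, the Zariski closure of $(z(u),e(z(u)))$ has dimension at least $s+1$. This closure lies over a line in $\A^m$, so its dimension is at most $\dim Y-m+1$. Hence $\dim Y\ge s+m$.
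\end{proof}

\begin{cor}\label{c:rotund}
Let $L$ be defined over $F_\infty$ and lie in no rational hyperplane. Suppose that $\dim L+\dim W=n$ and that
\begin{equation}\label{e:rotund}
\dim(L\cap M)+\mu_W(M)\le\dim M\qquad\text{for every rational }M.
\end{equation}
Then $W\cap(c+e(L))$ is Zariski dense in $W$ for every $c$.
\end{cor}

\begin{proof}
As $\Ci$ is uncountable, some $w\in W$ has $\mu_W(w,M)=\mu_W(M)$ for all rational $M$. Then $\mu_W(w,L)=0$ by Lemma~\ref{l:geometric}. Apply Lemma~\ref{l:kronecker} and Theorem~A.
\end{proof}

Condition \eqref{e:rotund} is Zilber's rotundity condition for $L\times W$.

\begin{lem}\label{l:weak}
There is a dense open $W^*\subset W$ such that $\mu_W(w,M)=\mu_W(M)$ for all $w\in W^*$ and all rational $M$. It can be defined over any algebraically closed field of definition of $W$ and $\varphi$.
\end{lem}

\begin{proof}
Fix $j$ and $m\ge1$. By Lemma~\ref{l:geometric}, the closed set $\{\mu_W(w,L)\ge m\}\subset W\times\mathrm{Gr}(j,n)$ is covered by the sets
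\[
\{(w,L):\dim(L\cap M)+\mu_W(w,M)\ge\dim M+m\},
\]
for $M$ rational. These are closed and countable in number. As $\Ci$ is uncountable, finitely many of them suffice. Let $\mathcal M$ be the finite set of subspaces needed as $j,m\le n$ vary. Define $W^*$ by the conditions $\mu_W(w,M)=\mu_W(M)$ for $M\in\mathcal M$.

Let $w\in W^*$, let $L$ be rational, and suppose that $m=\mu_W(w,L)\ge1$. Some $M\in\mathcal M$ satisfies $\dim(L\cap M)+\mu_W(M)\ge\dim M+m$. Cutting by the equations of $L\cap M$ inside $M$, we find for every $w'\in W$ that
\[
\mu_W(w',L)\ge\mu_W(w',M)-\bigl(\dim M-\dim(L\cap M)\bigr)\ge m.
\]
So $m=\mu_W(L)$.
\end{proof}

\subsection{Division points}

\begin{lem}\label{l:kummer}
Suppose that $\sum_i\varphi_{m_i}(w_i)$ is non-constant on $W$ for every non-zero $m\in A^n$. Then the number of irreducible components of $\varphi_a^{-1}(W)$ is bounded independently of $a\in A\smallsetminus\{0\}$.
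\end{lem}

\begin{proof}
Let $K=\Ci(W)$, let $w\in K^n$ be the generic point, and let $\mathbb T\simeq\widehat A^r$ be the adelic Tate module of $\varphi$. The action on the division points of $w$ gives a homomorphism $\Gal(K^{\mathrm{sep}}/K)\rightarrow\mathbb T^n$ with closed image $\Delta$. The number of components of $\varphi_a^{-1}(W)$ is the index of the image of $\Delta$ in $\varphi[a]^n$. So we must show that $\Delta$ is open.

Let $K_0$ be a finitely generated field of definition of $\varphi$ and $W$. Any element of its absolute Galois group extends to an automorphism of $K^{\mathrm{sep}}$ preserving $\Ci$ and fixing $w$. By conjugation, $\Delta$ is stable under this group. Since $\varphi$ has generic characteristic and $\operatorname{End}(\varphi)=A$, the image of this group in $\GL_r(\widehat A)$ is open \cite{pr}. So the image contains a product $\prod U_{\mathfrak p}$ of open subgroups, with $U_{\mathfrak p}=\GL_r(A_{\mathfrak p})$ for almost all $\mathfrak p$. The elements $g-1$, for $g\in U_{\mathfrak p}$, generate an open additive subgroup of $\Mat_r(A_{\mathfrak p})$, and they generate all of it for almost all $\mathfrak p$. Hence $a_0\Mat_r(\widehat A)\Delta\subset\Delta$ for some non-zero $a_0\in A$. The closed $\Mat_r(\widehat A)$-module generated by $\Delta$ has the form $\mathbb T\otimes\Theta$, for a closed submodule $\Theta\subset\widehat A^n$. It suffices to show that $\Theta$ is open.

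If it is not, then $\widehat A^n/\Theta$ has quotients $A/(a)$ with $|a|$ arbitrarily large. Such a quotient is given by a vector $m\in A^n$ that is unimodular modulo $a$, and
\begin{equation}\label{e:divisible}
\sum_i\varphi_{m_i}(w_i)=\varphi_a(g)\qquad\text{for some }g\in K.
\end{equation}
The vectors $m$ satisfying \eqref{e:divisible} form an $A$-module containing $aA^n$. So the corresponding points $m/a$ form a subgroup of the compact group $(F_\infty/A)^n$ with at least $|a|$ elements. Given $\varepsilon>0$, we can therefore satisfy \eqref{e:divisible} with $0<|m|\le\varepsilon|a|$, once $|a|$ is large.

By hypothesis $g$ is non-constant, so it has a pole along some prime divisor of a fixed normal projective model of $W$. There the right side of \eqref{e:divisible} has a pole of order at least $|a|^r$. The left side has a pole of order at most $\kappa|m|^r$, where $\kappa$ bounds the pole orders of the $w_i$. This is impossible when $\kappa\varepsilon^r<1$.
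\end{proof}

\subsection{The predimension}

Fix a countable field $\K$ with $F\subset\K\subset F_\infty$. We call a subfield $C\subset\Ci$ \emph{closed} if it contains $\K$ and the coefficients of $\varphi$, and has the following property. Whenever $Y$ is an algebraic set defined over $C$ and $z$ is isolated in $\{z:(z,e(z))\in Y\}$, the coordinates of $z$ and $e(z)$ lie in $C$. Such a field is algebraically closed, and $z\in C$ if and only if $e(z)\in C$. In particular $\Lambda\subset C$. The metric space $\Ci$ is separable, so each $Y$ contributes countably many points. Hence every countable set lies in a countable closed field.

Fix a countable closed field $C$. For a finite tuple $z$, let $\ld_\K(z)$ and $\ld_F(z)$ be the dimensions of its spans in $\Ci/C$, and put
\[
\partial(z)=\partial(z/C):=\ld_\K(z)+\td(e(z)/C)-\ld_F(z).
\]
This depends only on the $F$-vector space $\langle z\rangle:=C+\sum_iFz_i$. We call $z$ \emph{independent} if it is linearly independent over $F$ modulo $C$.

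Let $L_z$ be the common kernel of the $\K$-linear forms whose value at $z$ lies in $C$. Then $z+L_z$ is defined over $C$ and has dimension $\ld_\K(z)$. Let $W_z$ be the locus of $e(z)$ over $C$. If $z$ is independent and $M$ is rational, comparing the three terms of $\partial$ gives
\begin{equation}\label{e:fiber}
\dim(L_z\cap M)+\mu_{W_z}(M)-\dim M=\partial(z)-\partial(\pi_Mz).
\end{equation}

\begin{lem}\label{l:positive}
If some coordinate of $z$ is not in $C$, then $\partial(z)\ge1$.
\end{lem}

\begin{proof}
We may take $z$ independent and argue by induction on its length. As $C$ is closed, $z$ is not isolated in $\{z'\in z+L_z:e(z')\in W_z\}$. So $\mu_{W_z}(e(z),L_z)\ge1$. The point $e(z)$ is generic in $W_z$ over $C$. Hence Lemma~\ref{l:geometric} gives a rational $M$, necessarily non-zero, for which the left side of \eqref{e:fiber} is at least $1$. By induction $\partial(\pi_Mz)\ge0$.
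\end{proof}

An independent tuple $\alpha$ is \emph{strong} if $\partial(\alpha,z)\ge\partial(\alpha)$ for every finite tuple $z$. For strong tuples of equal length, write $\alpha\sim\alpha'$ if
\[
\alpha+L_\alpha=\alpha'+L_{\alpha'}
\qquad\text{and}\qquad
W_{\alpha/a}=W_{\alpha'/a}\quad\text{for all }a\in A\smallsetminus\{0\}.
\]
In that case $\partial(\alpha)=\partial(\alpha')$. There is an injective $\K$-linear map $\iota$ on $C+\sum_i\K\alpha_i$ that fixes $C$ and sends $\alpha$ to $\alpha'$. There is also a field isomorphism $\sigma$ over $C$ with $\sigma(e(z))=e(\iota z)$ for all $z\in\langle\alpha\rangle$. Dividing both tuples by a non-zero element of $A$ changes neither $\iota$ nor $\sigma$.

\begin{prop}\label{p:extension}
Let $\alpha\sim\alpha'$ and $y\in\Ci$. There are tuples $\beta,\beta'$ with $(\alpha,\beta)\sim(\alpha',\beta')$ and $y\in\langle\alpha,\beta\rangle$.
\end{prop}

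\begin{proof}
Assume that $y\notin\langle\alpha\rangle$. Since $\alpha$ is strong and $\partial(\alpha,y)\le\partial(\alpha)+1$, the minimum of $\partial(\alpha,y,z)$ over all $z$ is either $\partial(\alpha)+1$ or $\partial(\alpha)$.

\smallskip
\emph{Case 1: the minimum is $\partial(\alpha)+1$.}
Then $(\alpha,y)$ is strong, $y\notin C+\sum_i\K\alpha_i$, and $e(y)$ is transcendental over $C(e(\alpha))$. Choose a countable closed field $C'$ containing $C$ and $\alpha'$, and take $y'\notin C'$. The tuples $(\alpha,y)$ and $(\alpha',y')$ have the same linear and algebraic loci, so it remains to show that the latter is strong. Given $z$, choose $\gamma$ with $\langle\gamma\rangle=\langle\alpha',y',z\rangle\cap C'$. With respect to this intersection $\ld_F$ is additive, while the other two terms of $\partial$ are superadditive. Hence
\[
\partial(\alpha',y',z)\ge\partial(\gamma)+\partial(y',z/C')\ge\partial(\alpha')+1,
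\]
by the strength of $\alpha'$ and by Lemma~\ref{l:positive} for $C'$.

\smallskip
\emph{Case 2: the minimum is $\partial(\alpha)$.}
Then $y$ lies in an extension of $\langle\alpha\rangle$ with the same value of $\partial$. Take a maximal chain of intermediate spaces with this value; each has a strong basis extending $\alpha$. It suffices to extend across one step of the chain. So let $z=(\alpha,\beta)$ be independent, with $\partial(z)=\partial(\alpha)$, and assume that no space strictly between $\langle\alpha\rangle$ and $\langle z\rangle$ has this value. Let $n\ge1$ be the length of $\beta$.

Lemma~\ref{l:kummer} applies to $W_z$ because $z$ is independent. Choose $a$ maximising the number of components of $\varphi_a^{-1}(W_z)$, and divide $\alpha$, $\alpha'$ and $\beta$ by $a$. After this change, $\varphi_{a'}^{-1}(W_z)$ is irreducible for every $a'\ne0$.

It is now enough to find an \emph{independent} $z'=(\alpha',\beta')$ with
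\begin{equation}\label{e:wanted}
z'\in z+L_z,\qquad e(z')\in W_z.
\end{equation}
Indeed, we then have $\partial(z')\le\partial(z)=\partial(\alpha')\le\partial(z')$. So $z'$ is strong, $L_{z'}=L_z$ and $W_{z'}=W_z$. Irreducibility gives $W_{z'/a'}=W_{z/a'}$ for all $a'$, and hence $z\sim z'$.

Put $L=\{\zeta:(0,\zeta)\in L_z\}$. The fiber of $z+L_z$ over $\alpha'$ has the form $\beta_0+L$. Let $W$ be the locus of $e(\beta)$ over the algebraic closure of $C(e(\alpha))$. Extend $\sigma$ to that field and put $W'=\sigma W$. Then $\dim L+\dim W'=n$. The variety $\{e(\alpha')\}\times W'$ lies in $W_z$. It meets the open set $W_z^*$ of Lemma~\ref{l:weak}, because $W_z^*$ is defined over $C$ and contains $e(z)$.

Suppose first that $L$ lies in a rational hyperplane. Then some non-trivial $F$-combination $y_0$ of the coordinates of $\beta$ lies in $C+\sum_i\K\alpha_i$, so $\partial(\alpha,y_0)\le\partial(\alpha)$. By the minimality of the step, $n=1$, $L=0$ and $W'=\A^1$. Take $\beta'=\iota\beta$. This satisfies \eqref{e:wanted}, and $z'$ is independent because $\iota$ is injective.

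Suppose now that $L$ lies in no rational hyperplane. For rational $M\subset\Ci^n$, equation \eqref{e:fiber} applied to $0\times M$ gives
\[
\dim(L\cap M)+\mu_{W'}(M)-\dim M=\partial(\alpha,\beta)-\partial(\alpha,\pi_M\beta)\le0.
\]
By Corollary~\ref{c:rotund} with $c=e(\beta_0)$, there is $\beta'$ satisfying \eqref{e:wanted} with $e(z')\in W_z^*$. We check that $z'$ is independent. Let $M$ be the common kernel of the $F$-linear forms whose value at $z'$ lies in $C$, so that $\dim M=\ld_F(z')$. Then
\[
L_{z'}\subset L_z\cap M,
\qquad
W_{z'}\subset W_z\cap\bigl(e(z')+e(M)\bigr).
\]
As $e(z')\in W_z^*$, it follows from \eqref{e:fiber} that
\[
\partial(z')\le\dim(L_z\cap M)+\mu_{W_z}(M)-\dim M=\partial(\alpha')-\partial(\pi_Mz).
\]
If $z'$ were dependent, $M$ would be proper and Lemma~\ref{l:positive} would give $\partial(\pi_Mz)\ge1$. This contradicts the strength of $\alpha'$.
\end{proof}

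\subsection{Proof of Theorem B}

\begin{proof}
A formula involves finitely many subspaces $L$ and finitely many parameters. Choose a countable $\K$ over which these subspaces are defined, and a countable closed $C$ containing the parameters. Regard $\Ci$ as a relational structure, with the graphs of addition and multiplication and the predicates $e(L)$ for $L$ defined over $\K$.

For $\alpha\sim\alpha'$, consider the bijection $e(\langle\alpha\rangle)\rightarrow e(\langle\alpha'\rangle)$ given by $e(z)\mapsto e(\iota z)$. It is a restriction of $\sigma$, so it fixes $C$ and preserves the field relations. It also preserves each $e(L)$ and its complement. Indeed, $e(z)\in e(L)$ if and only if $z\in L+\Lambda^n$, and $\iota$ is $\K$-linear, injective and fixes $\Lambda$. By Proposition~\ref{p:extension} and the surjectivity of $e$, these partial isomorphisms form a back-and-forth system. They therefore preserve all formulas.

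If $y\notin C$, then $\partial(y)=1$, so $y$ is strong by Lemma~\ref{l:positive}. Any two such elements satisfy $y\sim y'$. Hence all elements of $e(\Ci\smallsetminus C)=\Ci\smallsetminus C$ satisfy the same formulas over $C$. The given definable set is thus contained in $C$ or contains $\Ci\smallsetminus C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bk} M.~Bays and J.~Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory \textbf{12} (2018), 493--549.
\bibitem{bns} G.~Binyamini, D.~Novikov and F.~M.~Saettone, \emph{Ax--Schanuel for the Drinfeld $j$-function}, arXiv:2609.37595.
\bibitem{bgr} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem{conrad} B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier \textbf{56} (2006), 1049--1126.
\bibitem{gal} F.~Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. \textbf{29} (2023).
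\bibitem{gk} F.~Gallinaro and J.~Kirby, \emph{Quasiminimality of complex powers}, Forum Math. Sigma \textbf{12} (2024).
\bibitem{goss} D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.
\bibitem{hab} P.~Habegger, \emph{Intersecting subvarieties of abelian varieties with algebraic subgroups of complementary dimension}, Invent. Math. \textbf{176} (2009), 405--447.
\bibitem{kow} P.~Kowalski, \emph{From Ax--Schanuel to green fields in positive characteristic}, arXiv:2612.38613.
\bibitem{pink} R.~Pink, \emph{Kummer theory for Drinfeld modules}, Algebra Number Theory \textbf{10} (2016), 215--234.
\bibitem{pr} R.~Pink and E.~R\"utsche, \emph{Adelic openness for Drinfeld modules in generic characteristic}, J. Number Theory \textbf{129} (2009), 882--907.
\bibitem{zil02} B.~Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. \textbf{65} (2002), 27--44.
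\bibitem{zil03} B.~Zilber, \emph{Raising to powers in algebraically closed fields}, J. Math. Log. \textbf{3} (2003), 217--238.
\bibitem{zil05} B.~Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005), 67--95.
\end{thebibliography}

\end{document}
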